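\documentclass[leqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Nbb}{\mathbb{N}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{maindfn}{Definition}

\begin{document}
\title{Borel tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Borel graph, tree-width, treeable, entanglement, nested set of separators, thick end}
\subjclass[2020]{03E15, 05C83, 05C63}

\begin{abstract}
Locally finite Borel graphs of bounded tree-width are known to be treeable.
We remove the assumption of local finiteness, and we make the decomposition itself Borel at no cost:
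every locally countable Borel graph of tree-width $w$ has a Borel tree-decomposition of width~$w$.
Moreover, every locally countable Borel graph with no half-grid minor has a Borel tree-decomposition into finite parts, and so is treeable.

One step of the proofs adapts a crossing-number argument of Carmesin and Kurkofka to graphs with vertices of infinite degree.
\end{abstract}
\maketitle

\section{Introduction}

We show that tree-decompositions of optimal width can be chosen in a Borel way.

A \emph{Borel graph} is a graph whose vertex set is a standard Borel space and whose edge set is Borel.
All our Borel graphs are locally countable, so their components are countable.
In general there is no Borel way to pick a root in every component, which rules out the usual top-down constructions of tree-decompositions.
A Borel graph is \emph{treeable} if some acyclic Borel graph on the same vertices has the same components; this notion plays the part of free groups in the theory of countable Borel equivalence relations~\cite{JKL}.
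Chen, Poulin, Tao and Tserunyan~\cite{CPTT} proved the following, and a version of it was found independently by Jard\'on-S\'anchez~\cite{JS}:
\begin{equation}\label{Known}
\textit{Every locally finite Borel graph whose components have bounded tree-width is treeable.}
\end{equation}

This leaves two problems.
First, is local finiteness needed?
The proof in~\cite{CPTT} uses a family of cuts with finite boundaries such that each vertex lies on only finitely many of them, and this breaks down for a graph as simple as the Farey graph.
Second, can the tree-decompositions themselves be chosen in a Borel way?
The authors of~\cite{CPTT} identify the choice of the decomposition trees as the main difficulty, and they work around it by passing to a median graph.
We have not seen the two problems stated as formal conjectures, but to our knowledge both were open.
Here we solve them.

\begin{maindfn}[Borel tree-decomposition]
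A \emph{Borel tree-decomposition} of a Borel graph $G$ consists of a Borel set of non-empty finite vertex sets, its \emph{parts}, and an acyclic Borel graph $T$ on this set.
Every part must lie in a component of~$G$, and the parts in any one component of $G$ must span a component of $T$ and form a tree-decomposition of that component of~$G$.
\end{maindfn}

\begin{main}\label{MainWidth}
Let $G$ be a locally countable Borel graph all of whose finite subgraphs have tree-width at most~$w$.
Then $G$ has a Borel tree-decomposition of width at most~$w$.
\end{main}

An end of a graph is \emph{thick} if it contains infinitely many disjoint rays.
By Halin's grid theorem~\cite{Halin65}, a graph has a thick end if and only if it has the half-grid $\Nbb\times\Zbb$ as a minor.

\begin{main}\label{MainThin}
Every locally countable Borel graph with no thick end has a Borel tree-decomposition, and is treeable.
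\end{main}

So tree-width, unlike the chromatic number~\cite{KST}, does not grow when the witness is required to be Borel.
As far as we know, Theorem~\ref{MainWidth} is new even for graphs of bounded degree.
Theorem~\ref{MainThin} removes from~(\ref{Known}) both the local finiteness and the bound on the width.
The planar graphs mark the limit: if we allow all finite planar graphs as subgraphs, then Borel tree-decompositions need not exist (Example~\ref{Surface}).

One step of our method comes from the entanglements of Carmesin and Kurkofka~\cite{CK}.
They replace tangles by a condition on the corners of individual separations.
Then they select the \emph{friendly} separations, those with the smallest crossing number, a device that also appears in the work of Dunwoody and Kr\"on~\cite{DK}.
We use this device in Theorem~\ref{Friendly}.
Our \emph{firm} separators carry on each side a finite certificate that acts like a tangle, and friendliness shows that selecting firm separators never destroys the small separations that we need later.
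We give up canonicity in exchange for cutting the graph all the way down to finite parts.

Firm separators are a stronger form of Korhonen's doubly well-linked separations~\cite{Korhonen}, and they are safe in the sense of Bodlaender and Koster~\cite{BK}.
Theorem~\ref{MainWidth} has an analogue for finite graphs and monadic second-order logic, due to Boja\'nczyk and Pilipczuk~\cite{BP}.
Jacobs and Knappe~\cite{JK} constructed canonical trees of tangles for locally finite graphs with no thick end.
For other criteria for treeability see~\cite{Ishikura,Tserunyan} and the recent theorem on finite index extensions~\cite{CTT}; we do not use these.

Section~\ref{sec:Firm} introduces firm separators.
In Section~\ref{sec:Friendly} we select a Borel nested set of them, and in Section~\ref{sec:Split} we show that it splits every infinite vertex set.
Both theorems are deduced in Section~\ref{sec:Trees}.

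\section{Firm separators in graphs}\label{sec:Firm}

For graph-theoretic terms we follow~\cite{Diestel}.
In this section, $G$ is a connected countable graph with vertex set~$V$.
We write $N(C)$ for the set of vertices outside $C$ that have a neighbour in~$C$.

A set $Z\se V$ \emph{splits} a set $K\se V$ if two vertices of $K$ lie in distinct components of $G-Z$.
A component $C$ of $G-S$ is \emph{full} if $N(C)=S$.
A \emph{minimal separator} is a finite set $S$ such that $G-S$ has at least two full components.
The next lemma is folklore; its second part goes back to Halin~\cite{Halin91}.

\begin{lem}\label{FiniteCrossing}
Let $Z\se V$ be finite and $k\in\Nbb$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $Z$ splits a minimal separator~$S$, then $S$ splits~$Z$.
\item The set $Z$ splits only finitely many minimal separators of size at most~$k$.
\end{enumerate}
\end{lem}
\begin{proof}
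Suppose that $Z$ separates $u,v\in S$.
Every full component of $G-S$ contains the interior of a $u$--$v$ path, and so meets~$Z$.
Hence some $z,z'\in Z$ lie in distinct full components of $G-S$.
This gives~(i).

For (ii), we show by induction on $k$ that in any graph, connected or not, only finitely many sets $S$ of size at most $k$ have two given vertices $z,z'$ in distinct full components.
If there is no $z$--$z'$ path, then $S=\emptyset$.
Otherwise fix such a path.
Then $S$ contains one of its inner vertices, $v$ say, and $S\sm\{v\}$ has the same property in the graph with $v$ deleted.
\end{proof}

Two minimal separators \emph{cross} if one splits the other; by Lemma~\ref{FiniteCrossing}, each then splits the other.
A set $\cS$ of minimal separators is \emph{nested} if no two of its members cross.
We write $G^{\cS}$ for the graph obtained from $G$ by turning every member of $\cS$ into a clique.
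For finite graphs, the following is due to Parra and Scheffler~\cite{PS}.

\begin{lem}\label{Saturate}
Let $\cS$ be a nested set of minimal separators of~$G$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $Z$ splits no member of~$\cS$, then $G-Z$ and $G^{\cS}-Z$ have the same components.
\item Every minimal separator $Z$ of $G^{\cS}$ is a minimal separator of $G$ and crosses no member of~$\cS$.
\end{enumerate}
\end{lem}
\begin{proof}
In~(i), no added edge joins two components of $G-Z$.

For~(ii), let $S\in\cS$.
As $S$ is a clique in~$G^{\cS}$, it avoids some full component of $G^{\cS}-Z$.
So $Z\sm S$ lies in one component of $G^{\cS}-S$, which by~(i) is a component of $G-S$.
Hence $Z$ avoids some full component of $G-S$, and any two vertices of $S$ are joined by a path in $G$ whose interior avoids~$Z$.
Thus $Z$ does not split~$S$.
Replacing the added edges by such paths shows that $G-Z$ and $G^{\cS}-Z$ have the same components with the same neighbourhoods.
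\end{proof}

From now on, we fix an integer $m\ge 1$.
Its value matters only for Theorem~\ref{MainWidth}, where we take $m=w+1$.
Two vertex sets \emph{touch} if they intersect or are joined by an edge.
A \emph{ladder} for a non-empty finite set $S\se V$ consists of
\begin{itemize}
\item disjoint finite paths $P_s$ for $s\in S$, where $P_s$ starts in $s$ and may be trivial; and
\item $|S|+m$ disjoint finite connected vertex sets, its \emph{rungs}, each of which touches every~$P_s$.
\end{itemize}
Rungs may meet the paths.
Note that $P_s$ meets $S$ only in~$s$.
We call $S$ \emph{firm} in $G$ if $G$ contains two ladders for $S$ such that no component of $G-S$ meets both.

\begin{lem}\label{Ladder}
\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Every firm set is a minimal separator.
\item Let $U$ be the vertex set of a ladder for~$S$, and let $(A,B)$ be a separation of~$G$.
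Then $|A\cap B\cap U|\ge\min\{|S\cap A|,|S\cap B|\}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Each of the two ladders has a rung that avoids~$S$.
This rung touches every~$P_s$, so the component of $G-S$ that includes it is full.
The two full components found in this way are distinct.

(ii) If $A\cap B$ meets every rung, then $|A\cap B\cap U|>|S|$.
Otherwise some rung lies in $A\sm B$, say.
Then every $P_s$ meets~$A$, so every $P_s$ with $s\in B$ meets $A\cap B$.
\end{proof}

Part~(ii) says that a side of a firm separator cannot be cut into two corners of smaller order.
The separations in the entanglements of~\cite{CK} have this property too, and it is the only feature of tangles that we need.
The next lemma explains why no width is lost.
Its contraction argument is the one familiar from linked tree-decompositions~\cite{Thomas}.

\begin{lem}\label{Safe}
Suppose that $m\ge w+1$, that every finite subgraph of $G$ has tree-width at most~$w$, and that $S$ is firm in~$G$.
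Then every finite subgraph of $G^{\{S\}}$ has tree-width at most~$w$.
\end{lem}
\begin{proof}
Let $U$ be any finite vertex set that includes both ladders.
The graph $G[U]$ has a separation $(A,B)$ with $A\cap B=S$ and one ladder in each side.
Take a tree-decomposition of $G[U]$ of width at most~$w$, and consider the ladder in~$B$.
The sets $V(P_s)\cup R$, for $s\in S$ and $R$ a rung, are connected and touch pairwise.
By the Helly property of subtrees, some part meets them all.
There are at least $w+2$ rungs, so this part avoids a rung and therefore meets every~$P_s$.

In all parts, replace the vertices of each $P_s$ by~$s$, and delete the other vertices of $B\sm A$.
The result is a tree-decomposition of $G[A]$ of width at most $w$ in which some part includes~$S$.
By symmetry, $G[B]$ has one as well.
Joining the two parts that include $S$ gives a tree-decomposition of $G^{\{S\}}[U]$ of width at most~$w$.
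\end{proof}

Two examples illustrate the definition.

\begin{eg}
In the infinite Farey graph, the ends $u,v$ of any edge form a firm set.
Indeed, on either side of the edge the neighbours of $u$ form a ray starting in~$v$.
Let $P_u$ be trivial, let $P_v$ be a long initial segment of this ray, and take single vertices of $P_v$ as rungs.
Every vertex lies in infinitely many of these separators.
\end{eg}

\begin{eg}
It would not do to take an arbitrary maximal nested set of minimal separators.
Let $G$ consist of a ray $r_1r_2\ldots$, a vertex~$y$, and paths $y\,x_i\,r_i$ for $i\ge1$.
This graph has tree-width two.
The sets $\{x_1,\ldots,x_n,r_{n+1}\}$ are nested minimal separators, and turning them into cliques creates an infinite clique.
\end{eg}

\section{Friendly separations cross nothing}\label{sec:Friendly}

Let $G$ be a locally countable Borel graph.
We apply the notions of Section~\ref{sec:Firm} within its components.
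By the Lusin--Novikov theorem, the component of a vertex $x$ can be enumerated as a Borel function of~$x$.
So quantifiers over the finite subsets or finite subgraphs of a component preserve Borelness, and this is why all the sets defined below are Borel.

For each $k\ge1$, crossing defines a Borel graph on the minimal separators of size at most~$k$.
This graph is locally finite by Lemma~\ref{FiniteCrossing}.
Every locally finite Borel graph has a proper Borel colouring with colours in~$\Nbb$~\cite[Proposition~4.5]{KST}; let $c_k$ be one for this graph.
Fix a map $\gamma\colon\Nbb\to\Nbb$ that takes every value infinitely often.

We select separators in stages $\alpha=(k,n)$, which are ordered lexicographically.
Let $G_\alpha$ be obtained from $G$ by turning all sets selected before stage $\alpha$ into cliques.
\begin{equation}\label{Rule}
\textit{At stage $\alpha=(k,n)$, select every $S$ that is firm in $G_\alpha$ and has $|S|\le k$ and $c_k(S)=\gamma(n)$.}
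\end{equation}
By induction, the selected sets form a nested set of minimal separators of~$G$.
Indeed, a set that is firm in $G_\alpha$ is a minimal separator of $G$ and crosses no set selected earlier, by Lemmas~\ref{Ladder}(i) and~\ref{Saturate}(ii).
In particular, its colour is defined if its size is at most~$k$.
Two sets selected at the same stage have the same colour, so they do not cross either.

Let $\cS_k$ consist of the sets selected at the stages $(k',n)$ with $k'\le k$, and let $\cS:=\bigcup_k\cS_k$.

\begin{lem}\label{Maximal}
Every set $S$ of size at most $k$ that is firm in $G^{\cS_k}$ belongs to~$\cS_k$.
\end{lem}
\begin{proof}
The graph $G^{\cS_k}$ is the increasing union of the graphs $G_{(k,n)}$.
The two ladders for $S$ need only finitely many edges, so $S$ is firm in $G_{(k,n)}$ for all large~$n$.
Some such $n$ satisfies $\gamma(n)=c_k(S)$.
\end{proof}

\begin{lem}\label{WidthKept}
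If $m\ge w+1$ and all finite subgraphs of $G$ have tree-width at most~$w$, then so do all finite subgraphs of~$G^{\cS}$.
\end{lem}
\begin{proof}
The property passes to increasing unions, so it suffices to check that a single stage $\alpha$ preserves it.
A finite subgraph involves only finitely many of the cliques added at stage~$\alpha$.
Add these one at a time.
By Lemma~\ref{Saturate}(i), each of the sets is still firm when its turn comes, so Lemma~\ref{Safe} applies.
\end{proof}

For the rest of this section, we fix $k$ and work in one component of~$G$, whose vertex set we call~$V$.
A separation $(A,B)$ \emph{crosses} a set $S$ if $S\not\se A$ and $S\not\se B$.
Its \emph{crossing number} $x(A,B)$ is the number of members of $\cS_k$ that it crosses.
If $(A,B)$ crosses~$S$, then $A\cap B$ splits~$S$.
So separations of finite order have finite crossing number, by Lemma~\ref{FiniteCrossing}(ii), whatever the degrees in~$G$.

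Given $K\se V$ and a separation $(P,Q)$ of finite order, let $\eps(K,P,Q)$ be the set of all separations $(A,B)$ such that
\[
|A\cap B|\le|P\cap Q|,\qquad K\cap P\se A\qquad\text{and}\qquad K\cap Q\se B.
\]
This set contains $(P,Q)$, and it takes the place of an entanglement.
Following~\cite{CK}, we call its members of minimum crossing number \emph{friendly}.

\begin{thm}\label{Friendly}
If no member of $\cS_k$ splits~$K$, then every friendly member of $\eps(K,P,Q)$ has crossing number zero, and so is a separation of~$G^{\cS_k}[V]$.
\end{thm}
\begin{proof}
Suppose for a contradiction that a friendly $(A,B)$ crosses some $S\in\cS_k$.
Choose $S$ so that the stage $\alpha$ at which it is first selected is as early as possible.
Then $(A,B)$ is a separation of~$G_\alpha[V]$.

As $S$ does not split~$K$, some component $C$ of $G[V]-S$ satisfies $K\se C\cup S$.
By Lemma~\ref{Saturate}(i), $C$ is also a component of $G_\alpha[V]-S$.
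So one of the two ladders for $S$ in $G_\alpha$ avoids~$C$.
By Lemma~\ref{Ladder}(ii) and symmetry, we may assume that
\begin{equation}\label{Local}
|S\cap B|\le|(A\cap B)\sm C|.
\end{equation}
Consider the corner
\[
(A',B'):=\bigl(A\cup(V\sm C),\;B\cap(C\cup S)\bigr)
\]
of the separations $(A,B)$ and $(V\sm C,\,C\cup S)$.
Its separator is $(A\cap B\cap C)\cup(S\cap B)$, so its order is at most $|A\cap B|$ by~(\ref{Local}).
We have $A\se A'$, and $K\cap B\se B'$ since $K\se C\cup S$.
Hence $(A',B')\in\eps(K,P,Q)$.

Let $R\in\cS_k$ be a set that $(A,B)$ does not cross.
As $S$ does not split~$R$, either $R\se V\sm C$ or $R\se C\cup S$.
In the first case $R\se A'$.
In the second case, $R\se A$ implies $R\se A'$, and $R\se B$ implies $R\se B'$.
So $(A',B')$ does not cross~$R$.
It does not cross $S$ either, since $S\se A'$.
Thus $x(A',B')<x(A,B)$, a contradiction.
\end{proof}

\section{Infinite sets are split}\label{sec:Split}

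For the next three lemmas, let $G$ be a connected countable graph with vertex set~$V$.
Let $K\se V$ be an infinite set that \emph{converges}: for every finite $Z\se V$, some component of $G-Z$ contains all but finitely many vertices of~$K$.

Call $C\se V$ a \emph{tail} if $N(C)$ is finite and $K\sm C$ is finite.
Every tail $C$ includes a connected tail $C'$ with $N(C')\se N(C)$, namely a component of $G-N(C)$.
For finite $X\se V$ put
\[
\lambda(X):=\min\{\,|N(C)| : C\text{ is a tail and }C\cap X=\emptyset\,\}.
\]
We begin with a version of the standard construction of linked sequences of separators along an end; compare~\cite{GH,Halin65}.

\begin{lem}\label{Strands}
Let $X_1\se X_2\se\cdots$ be non-empty finite vertex sets.
Then there are connected tails $C_1\supseteq C_2\supseteq\cdots$ and a set of disjoint paths and rays, called \emph{strands}, such that for every~$n$:
\begin{enumerate}[label=\textnormal{(\roman*)}]
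\item $C_n\cap X_n=\emptyset$ and $|N(C_n)|=\lambda(X_n)$;
\item every vertex of $N(C_n)$ lies on a strand, and every strand starts in some $N(C_j)$;
\item a strand that meets $N(C_n)$ meets $N(C_j)$ in exactly one vertex for each $j\ge n$; it runs outside $C_j$ up to this vertex and inside $C_j$ after it.
\end{enumerate}
\end{lem}
\begin{proof}
Let $C_1$ be a connected tail that attains $\lambda(X_1)$.
Given~$C_n$, take a tail $C$ that attains $\lambda(X_{n+1})$.
The tail $C_n\cup C$ avoids~$X_n$, so $|N(C_n\cup C)|\ge|N(C_n)|$.
By the submodularity of $|N(\cdot)|$ we get $|N(C_n\cap C)|\le|N(C)|$.
So $C_n\cap C$ includes a connected tail $C_{n+1}$ that satisfies~(i).

Write $Z_n:=N(C_n)$.
Let $Z$ be a finite set that meets all $Z_n$--$Z_{n+1}$ paths, and let $C$ be the component of $G-Z$ that is a tail.
Then $C$ meets~$C_{n+1}$.
Every path from $Z_n$ to $C_{n+1}$ meets $Z_{n+1}$, so $C$ avoids~$Z_n$.
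Hence $C\se C_n$, and $|Z|\ge\lambda(X_n)=|Z_n|$.
By Menger's theorem, there are $|Z_n|$ disjoint $Z_n$--$Z_{n+1}$ paths.
Since $Z_{n+1}\se Z_n\cup C_n$, all vertices of these paths other than their first ones lie in $C_n\sm C_{n+1}$.
Concatenating the paths over all $n$ gives the strands.
\end{proof}

\begin{lem}\label{Bounded}
If $G$ has no thick end, then $\lambda$ is bounded.
\end{lem}
\begin{proof}
Apply Lemma~\ref{Strands} to sets $X_n$ whose union is~$V$.
Then every finite set avoids $C_n$ for all large~$n$.
If $\lambda$ is unbounded, there are infinitely many strands.

The strands that are rays have subrays in every~$C_n$, so they all belong to one end.
Hence only finitely many strands are rays.
The last vertex of a finite strand lies in $N(C_n)$ for all large~$n$.
So any two such vertices are joined by a path whose interior avoids any given finite set.
As there are infinitely many of them, we can build a subdivided infinite complete graph greedily.
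This has a thick end, a contradiction.
\end{proof}

\begin{lem}\label{FindFirm}
If $\lambda(X)\le k$ for all finite $X\se K$, then some firm set of size at most $k$ splits~$K$.
\end{lem}
\begin{proof}
Let $d\le k$ be the maximum of $\lambda$ on the finite subsets of~$K$; note that $d\ge1$ as $G$ is connected.
Apply Lemma~\ref{Strands} to sets $X_n$ whose union is~$K$, chosen so that $|X_1|>d$ and $\lambda(X_1)=d$.
Then $|N(C_n)|=d$ for all~$n$, and there are exactly $d$ strands.

We claim that $C_\infty:=\bigcap_nC_n$ is empty.
Each vertex of $N(C_\infty)$ lies in $N(C_n)$ for all large~$n$.
So $|N(C_\infty)|\le d$, and $N(C_\infty)\se N(C_n)$ for some~$n$.
This $C_n$ is connected, includes $C_\infty$ and avoids $N(C_\infty)$.
If $C_\infty$ were non-empty, we would have $C_n=C_\infty$.
But $C_n$ meets~$K$, while $C_\infty$ does not.

For each~$n$, choose a finite connected set $R_n\se C_n$ that contains a neighbour of every vertex of $N(C_n)$.
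By the claim, we may pass to a subsequence so that $R_n\cap C_{n+1}=\emptyset$ for all~$n$.
Then the sets $R_n$ are disjoint.

Let $r:=d+m$ and $S:=N(C_{r+1})$.
The segments of the strands from $S$ back to $N(C_1)$, with the rungs $R_1,\ldots,R_r$, form a ladder for $S$ that avoids~$C_{r+1}$.
The segments from $S$ on to $N(C_{2r})$, with the rungs $R_{r+1},\ldots,R_{2r}$, form a ladder for $S$ inside $S\cup C_{r+1}$.
So $S$ is firm.
It splits~$K$, because $C_{r+1}$ meets $K$ and avoids the non-empty set $X_1\sm S$.
\end{proof}

We return to the Borel graph $G$ and the nested set $\cS$ of Section~\ref{sec:Friendly}.

\begin{thm}\label{Split}
If $G$ has no thick end, then every infinite vertex set $K$ in a component of $G$ is split by some member of~$\cS$.
\end{thm}
\begin{proof}
We work in the component that includes~$K$, and call its vertex set~$V$.
Suppose for a contradiction that no member of $\cS$ splits~$K$.

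\textbf{Case 1:} For some finite~$Z$, infinitely many components of $G-Z$ meet~$K$.
Infinitely many of them have the same neighbourhood~$S$.
Then $S$ is a minimal separator that splits~$K$.
No finite set splits~$S$, so $S$ crosses no member of~$\cS$.
Trivial paths, together with rungs chosen in distinct full components, show that $S$ is firm in~$G$.
By Lemma~\ref{Saturate}(i), it is firm in $G^{\cS_k}$ for $k=|S|$.
So $S\in\cS$ by Lemma~\ref{Maximal}, a contradiction.

\textbf{Case 2:} For every finite~$Z$, only finitely many components of $G-Z$ meet~$K$.
Exhaust $V$ by finite sets $Z_1\se Z_2\se\cdots$.
There are components $D_n$ of $G-Z_n$ such that $D_1\supseteq D_2\supseteq\cdots$ and each $K\cap D_n$ is infinite.
Pick distinct vertices $x_n\in K\cap D_n$, and replace $K$ by $\{x_1,x_2,\ldots\}$.
Now $K$ converges in~$G$.
By Lemma~\ref{Bounded}, the function $\lambda$ is bounded by some~$k$.

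The set $K$ also converges in the supergraph $G':=G^{\cS_k}$.
Let $X\se K$ be finite, and take a tail $C$ of $G$ that avoids $X$ and has $|N(C)|\le k$.
Apply Theorem~\ref{Friendly} to $(P,Q):=(V\sm C,\,C\cup N(C))$.
We obtain a separation $(A,B)$ of $G'$ of order at most $k$ such that $X\se A$ and $K\sm B$ is finite.
So $B\sm A$ is a tail of $G'$ that avoids $X$ and has at most $k$ neighbours.

Hence Lemma~\ref{FindFirm} applies to~$G'$.
It gives a set of size at most $k$ that is firm in $G'$ and splits $K$ in~$G'$, and therefore in~$G$.
This set belongs to $\cS_k$ by Lemma~\ref{Maximal}, a contradiction.
\end{proof}

\section{From nested sets to Borel tree-decompositions}\label{sec:Trees}

The last ingredient is a Borel version of the clique trees of chordal graphs.
As for finite graphs~\cite{HL}, the point is that the choices at different separators can be made independently.

\begin{lem}\label{CliqueTree}
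Let $H$ be a locally countable Borel graph that is chordal and has no infinite clique.
Then $H$ has a Borel tree-decomposition whose parts are the non-empty cliques of~$H$.
\end{lem}
\begin{proof}
We work in one component of~$H$.
For a clique~$S$, possibly empty, let $L(S)$ be the subgraph induced by the vertices outside $S$ that are adjacent to all of~$S$.
The nodes of $T$ are the non-empty cliques.
For each node $S$ and each component $C$ of~$L(S)$, choose one vertex $v\in C$ and join $S$ to $S\cup\{v\}$ in~$T$.
This choice is Borel if we fix a Borel linear order of the vertices, and take the first vertex of $C$ in the enumeration that belongs to the least vertex of~$S$.

We claim that for every clique~$S$, the nodes that include $S$ induce a connected subgraph $T_S$ of~$T$.
As there is no infinite clique, we may use induction and assume the claim for $S\cup\{v\}$ for all $v\in L(S)$.
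If $v,v'\in L(S)$ are adjacent, then $T_{S\cup\{v\}}$ and $T_{S\cup\{v'\}}$ share the node $S\cup\{v,v'\}$.
So for each component $C$ of $L(S)$, the union of the graphs $T_{S\cup\{v\}}$ over all $v\in C$ is connected.
If $S=\emptyset$, there is only one such~$C$.
Otherwise the node $S$ has a neighbour in each of these unions.
The claim follows.
In particular, $T$ is connected, and so is $T_{\{x\}}$ for every vertex~$x$.
Every vertex and every edge of $H$ is a node.

It remains to show that $T$ is acyclic.
Suppose not, and let $S$ be a node of minimum size on some cycle.
Its neighbours on the cycle are $S\cup\{v\}$ and $S\cup\{v'\}$, where $v$ and $v'$ lie in distinct components of~$L(S)$.
No other node of the cycle is a subset of~$S$, and adjacent nodes are comparable under inclusion.
So the rest of the cycle yields a $v$--$v'$ path in $H-S$; take a shortest one.
Each $s\in S$ is adjacent to both ends of this induced path.
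As $H$ is chordal, $s$ is adjacent to all its vertices.
So the path lies in $L(S)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThin}]
Let $\cS$ be as in Section~\ref{sec:Friendly}.
Define a Borel graph $H$ by joining two vertices in the same component of $G$ whenever no member of $\cS$ separates them.
As $\cS$ is nested, we have $G^{\cS}\se H$.
By Theorem~\ref{Split}, $H$ has no infinite clique.

The graph $H$ is chordal.
Indeed, let $u,v$ be vertices of a cycle in $H$ that are not adjacent in~$H$.
Some $S\in\cS$ separates them in~$G$, and then also in~$H$.
So both $u$--$v$ paths along the cycle meet $S$ in inner vertices, and the clique $S$ contains a chord.

Lemma~\ref{CliqueTree} gives a Borel tree-decomposition of~$H$, which is also one of~$G$.
The map $x\mapsto\{x\}$ is a Borel reduction from the connectedness relation of $G$ to that of the acyclic Borel graph~$T$.
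A countable Borel equivalence relation that is Borel reducible to a treeable one is treeable~\cite[Proposition~3.3]{JKL}.
So $G$ is treeable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainWidth}]
Take $m=w+1$.
The half-grid has finite subgraphs of arbitrarily large tree-width, so $G$ has no thick end.
Let $\cS$ and $H$ be as in the previous proof.
Every clique of $H$ lies in a maximal one, which is finite.

Let $K$ be a maximal clique of~$H$.
By Lemma~\ref{WidthKept}, the finite graph $G^{\cS}[K]$ has tree-width at most~$w$.
So it has a chordal supergraph $H_K$ on $K$ whose cliques have size at most $w+1$.
There are finitely many candidates, so we can choose $H_K$ in a Borel way.
Let $H'$ be the union of all the graphs~$H_K$.
Then $G^{\cS}\se H'\se H$.

We claim that $H'[K]=H_K$ for every~$K$.
Let $K'\neq K$ be another maximal clique that meets~$K$.
There are $a\in K$ and $b\in K'$ that are separated by some $S\in\cS$.
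Every vertex of $K\cap K'$ is adjacent in $H$ to both $a$ and~$b$, so $K\cap K'\se S$.
Hence every edge of $H_{K'}$ inside $K$ is an edge of~$G^{\cS}$, and the claim follows.

Every clique of $H'$ lies in some~$K$, and so has size at most $w+1$.
Now consider a cycle in $H'$ of length at least four.
If it lies in some~$K$, then it has a chord in~$H_K$.
Otherwise two of its vertices are separated by some $S\in\cS$, and as before $S$ contains a chord, which is an edge of~$G^{\cS}$.
So $H'$ is chordal, and applying Lemma~\ref{CliqueTree} to $H'$ completes the proof.
\end{proof}

\begin{eg}\label{Surface}
Let the fundamental group of the closed orientable surface of genus two act freely on a standard probability space, preserving the measure.
Let $G$ be the Schreier graph for the standard generators.
Its components are planar, locally finite and one-ended.

Suppose that $G$ has a Borel tree-decomposition with forest~$T$.
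Deleting a part $t$ from its component leaves exactly one infinite component, and this lies in one branch of $T$ at~$t$.
Let $f(t)$ be the neighbour of $t$ in that branch.
Every edge of $T$ has the form $tf(t)$, because the separation that it induces has exactly one infinite side.
So $T$ is generated by the Borel function~$f$, and its connectedness relation is hyperfinite~\cite{DJK}.
Then the orbit equivalence relation is hyperfinite as well.
This is impossible for a free measure-preserving action of a non-amenable group~\cite{JKL}.
\end{eg}

\paragraph{\bf Concluding remarks}
Let $\mathcal C$ be a minor-closed class of finite graphs.
Theorem~\ref{MainWidth}, Example~\ref{Surface} and the grid theorem together show that the locally countable Borel graphs with all finite subgraphs in $\mathcal C$ all have Borel tree-decompositions if and only if $\mathcal C$ omits some planar graph.

Naryshkin and Vaccaro~\cite{NV} proved that a treeable orbit equivalence relation of a Borel action of a countable amenable group is hyperfinite.
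By Theorem~\ref{MainThin}, such an action is therefore hyperfinite as soon as its orbits are the components of a Borel graph with no thick end.

Our proofs use local countability throughout, and we do not know whether it can be dropped from Theorem~\ref{MainWidth}.

\end{document}
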